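\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{Equations of log del Pezzo surfaces of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 14J26; 14J45, 14J17}

\begin{abstract}
Let $Z$ be a complex log del Pezzo surface of index $\ell$. We prove that its anticanonical ring is generated in degrees at most $\ell+2$, $\ell+1$ or $\ell$, according as $\ell K_Z^2$ equals $1$, equals $2$, or is at least $3$. Except for cubic surfaces, the degrees of the relations are at most twice these bounds. All the bounds are attained, for every index for which the corresponding case exists. This extends to all indices the bounds given by the equations of Hidaka and Watanabe in index $1$ and of G. and M. Kapustka in index $2$.
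\end{abstract}
\maketitle

\section*{Introduction}
By a log del Pezzo surface we mean a normal complex projective surface $Z$ with quotient singularities and with $-K_Z$ ample. Its index is the least positive integer $\ell$ for which $\ell K_Z$ is Cartier. A minimal system of homogeneous generators of the anticanonical ring
$$R=\bigoplus_{n\geq 0}H^0(Z,-nK_Z)$$
embeds $Z$ in a weighted projective space. We call the image the anticanonical model of $Z$.

In index $1$ the equations of this model were described by Hidaka and Watanabe \cite{HW}. In index $2$, starting from the classification of Alexeev and Nikulin \cite{AN}, G. and M. Kapustka \cite{KK} described $Z$ as a weighted hypersurface when $K_Z^2\leq 2$, and by equations of degrees $2$ and $3$ in $\PP(1^{K_Z^2+1},2)$ when $K_Z^2\geq 3$. Nakayama \cite{Na} classified and described the surfaces of index $2$ in every characteristic, and Fujita and Yasutake \cite{FY} classified those of index $3$. For $\ell\geq 3$, equations have been found for surfaces with prescribed singularities, notably by Reid and Suzuki \cite{RS}, Corti and Heuberger \cite{CH}, and Cavey and Prince \cite{CP}.

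We determine the optimal bounds for the weights and for the degrees of the equations in every index, with no assumption on the singularities. The role of the degree is played by the positive integer $d=\ell K_Z^2$. Theorems \ref{cone}, \ref{hyp} and \ref{high} and the examples of Section \ref{app} together give the following.

\begin{theo}\label{main}
Let $Z$ be a log del Pezzo surface of index $\ell$, and let $d=\ell K_Z^2$.
\begin{enumerate}
\item[a)] If $d=1$, then $\ell$ is odd, and $R$ is generated in degrees $\leq \ell+2$ with relations in degrees $\leq 2\ell+4$.
\item[b)] If $d=2$, then $R$ is generated in degrees $\leq \ell+1$ with relations in degrees $\leq 2\ell+2$.
\item[c)] If $d\geq 3$, then $R$ is generated in degrees $\leq \ell$. Its relations are in degrees $\leq 2\ell$, unless $Z$ is a cubic surface in $\PP^3$.
\end{enumerate}
Both bounds in a) are attained for every odd $\ell$, and those in b) and c) for every $\ell$. Moreover, if the anticanonical model has codimension $c\geq 2$, then its ideal is minimally generated by $(c-1)(c+2)/2$ equations, whose quadratic parts are linearly independent.
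\end{theo}

Example \ref{index2} shows how the embedding of \cite{KK} for $K_Z^2\geq 3$ is recovered, together with the number of equations of each degree. We do not classify the surfaces which attain the bounds.

The K3 double cover used in \cite{AN,KK} is special to index $\leq 2$, and the proof of Theorem \ref{main} uses no classification of log del Pezzo surfaces. Its main idea is to regard $\operatorname{Spec}R$ as a canonical Gorenstein threefold singularity. Reid's theory of such points \cite{Re} shows that in codimension $\geq2$ every generator of $R$ is detected by a crepant divisor. This turns the problem into a question about jets of sections at one singular point of $Z$.

Section \ref{tools} fixes the notation. In Section \ref{general} we carry out the above reduction; the last assertion of Theorem \ref{main} follows there directly from theorems of Reid and Sally. Section \ref{sechyp} treats hypersurfaces by an elementary argument. In Section \ref{jets} we produce sections with prescribed jets by Reider's method \cite{Rd}, which was applied earlier to surfaces with quotient singularities by Langer (see \cite{La}). Section \ref{sechigh} deals with higher codimension, and the last section contains the examples.

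\setcounter{section}{-1}
\section{Notation and basic tools}\label{tools}
Throughout, $Z$, $\ell$, $d$ and $R$ are as above, $A=-K_Z$, and $\mm=\bigoplus_{n>0}R_n$. We write $c=\dim\mm/\mm^2-3$ for the codimension of the anticanonical model. By Kawamata--Viehweg vanishing and duality, $H^1(Z,nA)=0$ for all $n\in\ZZ$.

If $H$ is an ample Cartier divisor on $Z$ proportional to $A$, then a general member of $|H|$ is a smooth irreducible curve. This is the two-dimensional case of \cite[Main Theorem]{Am}, which extends a theorem of Alexeev. We fix such a curve $C\in|\ell A|$. Being smooth and Cartier, it avoids the singular points of $Z$.

\begin{lem}\label{curve}
The following hold.
\begin{enumerate}
\item[1)] The number $d$ is an integer and $(\ell-1)d$ is even.
\item[2)] $R_j\neq 0$ for $j=\lfloor(\ell+1)/2\rfloor$.
\item[3)] If $\ell\geq2$ and $B$ is an effective Weil divisor with $\ell A\cdot B=1$, then $B$ is a prime divisor and $h^0(Z,B)=1$.
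\end{enumerate}
\end{lem}
\begin{proof}
We have $d=\deg A|_C$ and $2g(C)-2=(\ell-1)d$. This gives 1). It also gives $\chi(C,jA|_C)>0$, and sections lift from $C$ to $Z$, whence 2). In 3), $B$ is prime because $\ell A$ is ample and Cartier. Since $A\cdot(B-C)<0$, the space $H^0(Z,B)$ injects into the sections of a line bundle of degree $1$ on $C$, and $g(C)>0$.
\end{proof}

Near a singular point $P$ we identify $Z$ analytically with $\CC^2/G$, where $G\subset GL_2(\CC)$ is finite and acts freely outside the origin. We put
$$\Gamma=G\cap SL_2(\CC),\qquad w=|\Gamma|,\qquad \ell_P=|G|/w.$$
Then $\ell_P$ is the index of $P$, so it divides $\ell$. Let $u_1,u_2$ be linear coordinates and $t=\partial_{u_1}\wedge\partial_{u_2}$.

\begin{defi}
A power series $h(u_1,u_2)$ has \emph{weight} $j$ if $ht^j$ is $G$-invariant, that is, if $h\circ\gamma=(\det\gamma)^jh$ for all $\gamma\in G$.
\end{defi}

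Weights are defined modulo $\ell_P$. An element of $R_j$ is written near $P$ as $ht^j$ with $h$ of weight $j$; we call $h$ its expansion. The ring $T=\CC[u_1,u_2]^\Gamma$ is graded both by degree and by weight. If $\Gamma$ is cyclic and nontrivial, $T$ is generated by $u_1u_2,u_1^w,u_2^w$ in suitable coordinates. For the binary dihedral, tetrahedral, octahedral and icosahedral groups, of orders $4r$, $24$, $48$, $120$, it is generated by forms $X_1,X_2,X_3$ of degrees
$$(4,2r,2r+2),\quad(6,8,12),\quad(8,12,18),\quad(12,20,30).$$

By Brieskorn's list \cite{Br}, a non-cyclic $G$ is of one of the following kinds.
\begin{itemize}
\item[(D)] $G$ preserves a pair of lines, and $w\geq6$.
\item[(E)] $G=\mu_{2\ell_P}\cdot\Gamma$, where $\Gamma$ is binary tetrahedral, octahedral or icosahedral, and $\ell_P$ is prime to $6$, $6$ or $30$ respectively.
\item[(T)] The image of $G$ in $PGL_2(\CC)$ is tetrahedral, $\Gamma$ is the quaternion group of order $8$, the scalars in $G$ form $\mu_{2m}$ with $m\geq3$, and $\ell_P=3m$.
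\end{itemize}

Vector bundles will be taken on the orbifold $\mathcal Z$, the smooth Deligne--Mumford stack with the charts $[\CC^2/G]$. Its divisors are the Weil divisors of $Z$. Let $\EE$ be an $A$-semistable bundle of rank $2$ on $\mathcal Z$. Then $c_1(\EE)^2\leq4c_2(\EE)$ by Bogomolov's inequality (see \cite[Lemma 2.5]{Ka}). If moreover $c_1(\EE)=0$ and $c_2(\EE)=0$, then $\EE$ is nef. For smooth projective surfaces this is contained in \cite[Theorem IV.4.1]{Na2}. The orbifold case follows by pulling back to a smooth projective surface finite over $\mathcal Z$, which exists by \cite{KV}, since finite pullback preserves semistability.

\section{General construction}\label{general}
Let $V=\operatorname{Spec}R$ and $\widehat V=\operatorname{Spec}_Z\bigoplus_{n\geq0}\OO_Z(nA)$. The natural morphism $\widehat V\to V$ contracts the zero section to the vertex and is an isomorphism elsewhere. Over the smooth locus of $Z$, the variety $\widehat V$ is the total space of the canonical bundle. Near a singular point it is $\CC^3/G$, with coordinates $u_1,u_2,t$, and $G\subset SL_3(\CC)$.

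The differential $dt\wedge du_1\wedge du_2$ of the tautological $2$-form trivializes $K_{\widehat V}$, and it has degree $1$. Hence $\widehat V\to V$ is crepant, $V$ has canonical Gorenstein singularities, and $\omega_R\cong R(-1)$. In particular $R$ is not a polynomial ring, so $c\geq1$.

By Ito and Reid \cite{IR}, the crepant exceptional divisors over $\CC^3/G$ are given by the monomial valuations attached to the elements of $G$ of age $1$. So a crepant divisor over the vertex of $V$ is given by a valuation $v$ of one of two kinds.
\begin{itemize}
\item[(I)] The valuation of the zero section: $v(x)=n$ for $0\neq x\in R_n$.
\item[(II)] There are a singular point $P$, an element $\gamma\in G$ and linear coordinates such that $\gamma$ multiplies $u_1,u_2,t$ by $e^{2\pi\sqrt{-1}\,q_1}$, $e^{2\pi\sqrt{-1}\,q_2}$, $e^{2\pi\sqrt{-1}\,s}$, where
$$q_1,q_2,s>0,\qquad q_1+q_2+s=1.$$
Then $v(ht^n)=sn+\nu(h)$, where $\nu$ is the monomial valuation with $\nu(u_1)=q_1$ and $\nu(u_2)=q_2$.
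\end{itemize}
In case (II) we have $\ell_P\geq2$, and $sn+\nu(h)$ is an integer whenever $h\neq0$ has weight $n$.

\begin{thm}\label{cone}
Suppose that $c\geq2$.
\begin{enumerate}
\item[1)] The ideal of the anticanonical model is minimally generated by $(c-1)(c+2)/2$ weighted homogeneous equations with linearly independent quadratic parts. In particular, their degrees are at most twice the largest degree of a generator.
\item[2)] If $x\in R_n\setminus\mm^2$ with $n>0$, then $v(x)<2v(\mm)$ for some valuation $v$ of kind {\rm(I)} or {\rm(II)}.
\end{enumerate}
\end{thm}
\begin{proof}
We use two known results. If a canonical Gorenstein threefold point has embedding dimension $k+1\geq5$, then its multiplicity is $k$, and the blow-up of its maximal ideal is normal and crepant (\cite[\S2]{Re}; see also \cite[\S5.3]{KM}). A Gorenstein local ring whose embedding dimension equals its multiplicity plus its dimension minus $2$ has Gorenstein tangent cone \cite{Sa}.

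It follows that $\operatorname{gr}_\mm R$ is Gorenstein with $h$-vector $(1,c,1)$. An Artinian reduction is then the apolar algebra of a nondegenerate quadratic form in $c\geq2$ variables. So the ideal of $\operatorname{gr}_\mm R$ is generated by $\binom{c+1}{2}-1$ independent quadrics. We may take them weighted homogeneous, and their weighted homogeneous lifts generate the ideal of $R$. This proves 1).

Let $E=\operatorname{Proj}\operatorname{gr}_\mm R$ be the exceptional divisor of the blow-up. Since $\operatorname{gr}_\mm R$ is Cohen--Macaulay, $x$ gives a section of $\OO_E(1)$ which is nonzero at the generic point of some component of $E$. The local ring of the blow-up at that point is a discrete valuation ring, in which $\mm$ generates an ideal $(y)$, and $x/y\notin(y)$. Its valuation is crepant and satisfies $v(x)<2v(\mm)$.
\end{proof}

\section{Del Pezzo surfaces with $c=1$}\label{sechyp}
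\begin{thm}\label{hyp}
If the anticanonical model is a hypersurface, then the bounds of Theorem \ref{main} hold.
\end{thm}
\begin{proof}
Let $a_0\leq a_1\leq a_2\leq a_3$ be the weights and $D$ the degree of the equation. From $\omega_R\cong R(-1)$ and from the growth of the Hilbert function we get
$$D=a_0+a_1+a_2+a_3-1,\qquad d\,a_0a_1a_2a_3=\ell D.$$
If $a_i\nmid D$, then the $i$-th coordinate point lies on $Z$. In that case $a_i\mid\ell$, because all large multiples of $\ell A$ are base point free. So each weight divides $D$ or $\ell$.

\smallskip
\textbf{The case $a_3>\ell$.} Here $D=ka_3$ with $k\in\{2,3\}$, and
$$(k-1)a_3=a_0+a_1+a_2-1,\qquad a_0a_1a_2=k\ell/d.$$
Suppose that $a_1=1$. Then $k=2$, $a_2=2\ell/d$ and $a_3=a_2+1$, so $d\leq2$. If $d=2$, then $a_3=\ell+1$ and $D=2\ell+2$. If $d=1$, then $a_2=2\ell$ must divide $D=4\ell+2$, so $\ell=1$, $a_3=3$ and $D=6$.

Suppose that $a_1\geq2$. Then $k\ell/d\geq4$, and $a_0+a_1+a_2\leq a_0a_1a_2/2+3$. Hence
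$$(k-1)(\ell+1)\leq(k-1)a_3\leq k\ell/(2d)+2.$$
These inequalities force $k=2$, $d=1$ and $a_3\leq\ell+2$, as required.

In the remaining two cases only $D$ has to be bounded, and we assume $D>2\ell$.

\smallskip
\textbf{The case $a_3=\ell$.} Here $a_0a_1a_2=D/d$, and
$$D-\ell+1=a_0+a_1+a_2\leq D/d+2.$$
For $d=2$ this gives $D\leq2\ell+2$. For $d\geq3$ it gives $D\leq3(\ell+1)/2$, so $\ell=1$ and $Z$ is a cubic. Let $d=1$, and suppose that $D\geq2\ell+5$. Then $a_0a_1\geq3$ and $a_2\geq3$, so $a_0+a_1+a_2\leq D/3+4$. This gives $D\leq(3\ell+9)/2$, a contradiction.

\smallskip
\textbf{The case $a_3<\ell$.} Each weight is a proper divisor of $\ell$, or a divisor of $D$ smaller than $D/2$. Hence $1\leq a_i\leq D/3$. Four real numbers in this interval with sum $D+1$ have product at least $(D/3)^3$, by concavity of the logarithm. Therefore $dD^2\leq27\ell$. Since $(2\ell+5)^2\geq40\ell$, we get $D\leq2\ell+4$. Also $\ell\geq3$, as otherwise all weights are $1$ and $D=3<2\ell$. So $2D^2\geq2(2\ell+1)^2>27\ell$, and $d=1$.
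\end{proof}

\section{Sections with prescribed jets}\label{jets}
We fix a singular point $P$ and keep the notation of Section \ref{tools}.

\begin{defi}
A \emph{functional of weight $j$} is a nonzero linear form $\varphi$ on $\CC[[u_1,u_2]]$ which vanishes on a power of the maximal ideal and factors through the $G$-equivariant projection to the series of weight $j$. Let $I_\varphi$ be the largest ideal contained in $\ker\varphi$, and let $\lambda$ be its colength. The \emph{mass} of $\varphi$ is $M=\ell\lambda/|G|$.
\end{defi}

If $\ell_P=\ell$, then $M=\lambda/w$. We shall use three kinds of functionals. The constant term has $\lambda=1$. If $G$ is diagonal, the coefficient of $u_1^au_2^b$ has $\lambda=(a+1)(b+1)$. If $\varphi$ depends only on the homogeneous component of degree $k$, then $I_\varphi$ is generated by two forms whose degrees have sum $k+2$ and product $\lambda$, so $\lambda\leq(k/2+1)^2$.

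\begin{thm}\label{reider}
Let $j\geq1$, and let $\varphi$ be a functional of weight $j$ with
$$M<j+1-1/d.$$
Then $\varphi$ is nonzero on the expansion of some element of $R_j$.
\end{thm}

We first describe what happens when $\varphi$ vanishes on $R_j$.

\begin{lem}\label{bundle}
Suppose that $\varphi$ vanishes on $R_j$. Put $N=j+1$, and let $\xi\subset\mathcal Z$ be defined by $I_\varphi$. There is a vector bundle $\EE$ on $\mathcal Z$ and an exact sequence
$$0\to\OO\to\EE\to\II_\xi(NA)\to0.$$
If $N^2d>4M$, then $\EE$ is not $A$-semistable. Whenever $\EE$ is not $A$-semistable, there is an exact sequence
$$0\to\OO(NA-B)\to\EE\to\II_\eta(B)\to0,$$
where $\eta$ is finite and $B$ is an effective divisor whose equation at $P$ lies in $I_\varphi$. The integer $\delta=\ell A\cdot B$ satisfies
\begin{equation}\label{ineq}
1\leq\delta<Nd/2,\qquad \ell B^2\leq\delta^2/d,\qquad M=N\delta-\ell B^2+\ell\deg\eta.
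\end{equation}
In particular $M\geq\delta(N-\delta/d)$, and this expression increases with $\delta$ in the given range.
\end{lem}
\begin{proof}
By Serre duality on $\mathcal Z$, the functional $\varphi$ is an element of $\operatorname{Ext}^2(\OO_\xi(jA),\omega)$ which maps to zero in $\operatorname{Ext}^2(\OO(jA),\omega)=R_j^*$. So it comes from a class in $\operatorname{Ext}^1(\II_\xi(jA),\omega)$. By the definition of $I_\varphi$, the element $\varphi$ generates the dualizing module of $\xi$. Hence the corresponding extension is locally free. Twisting it by $A$ gives $\EE$, with $c_1^2=N^2d/\ell$ and $c_2=M/\ell$. Bogomolov's inequality gives the second assertion.

A saturated destabilizing line subbundle has positive degree, so its map to $\II_\xi(NA)$ is nonzero. This gives $B$ and $\eta$. The three statements in \eqref{ineq} express the destabilizing condition, the Hodge index theorem and the value of $c_2$.
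\end{proof}

\begin{proof}[Proof of Theorem \ref{reider}]
We have $4M<4(N-1/d)\leq N^2d$. If $\varphi$ vanished on $R_j$, the lemma would give $M\geq N-1/d$.
\end{proof}

We need two refinements in which the inequality of the theorem may fail. From now on we put
$$j_0=\max(1,4-d).$$

\begin{thm}\label{adapted}
Suppose that $\ell_P=\ell$. Then $T$ has a minimal system of generators, homogeneous for degree and weight, with the following property. If $h$ is one of them and $j$ is the least integer $\geq j_0$ congruent to its weight, then $h$ is a homogeneous component of the expansion of an element of $R_j$.
\end{thm}
\begin{proof}
It is enough to show that, for $j\geq j_0$ and each $k$, the space $R_j$ maps onto the part of $T_+/T_+^2$ of degree $k$ and weight $j$. A nonzero linear form on this part defines a functional $\varphi$, and we must show that it does not vanish on $R_j$. Note that $I_\varphi$ contains $T_+\cap\ker\varphi$.

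We claim that \emph{either $\lambda\leq3w/2$, or $\lambda=2w$ and $I_\varphi$ is generated by two $\Gamma$-invariants.} For $w=1$ the second alternative holds. Let $\Gamma$ be cyclic with $w\geq2$. If $k=2<w$, then $\lambda\leq4$. If $k=w$, then $I_\varphi$ contains a quadric, namely $u_1u_2$ when $w>2$. So its generators have degrees $(1,w+1)$, and $\lambda=w+1$, or they are invariants of degrees $(2,w)$.

Let $\Gamma$ be non-cyclic. If $k=\deg X_3$, then $I_\varphi=(X_1,X_2)$, because $k=\deg X_1+\deg X_2-2$; here $\lambda=2w$. If $\Gamma$ is binary dihedral and $k=2r>4$, then in standard coordinates $\varphi$ is a multiple of the sum of the coefficients of $u_1^{2r}$ and $u_2^{2r}$, so $\lambda=w$. In all other cases $(k/2+1)^2\leq3w/2$. This proves the claim.

Theorem \ref{reider} now applies unless $j=1$, $d\geq3$ and the second alternative holds. Suppose that $\varphi$ vanishes on $R_1$ in this case. We apply Lemma \ref{bundle} with $N=M=2$. From \eqref{ineq} we get
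$$\delta=1,\qquad\ell\deg\eta=\ell B^2\leq1/3.$$

Let $Q$ be any point of $Z$, with groups $\Gamma_Q\subset G_Q$. The group $\Gamma_Q$ acts trivially on the fibre of $\EE$. For $Q\neq P$ this follows from the defining sequence, and for $Q=P$ from the invariance of the two generators of $I_\varphi$. So near $Q$ the scheme $\eta$ is defined by two functions $h_1,h_2$ which transform under $\Gamma_Q$ by one and the same character, determined by $\OO(B)$.

Suppose that this character is nontrivial. Then the colength of $(h_1,h_2)$ is at least $|\Gamma_Q|/2$. Indeed, if $\Gamma_Q$ is cyclic of order $m$, then $h_1,h_2\in(u_1^a,u_2^{m-a})$ for some $0<a<m$. Otherwise the colength divided by $|\Gamma_Q|$ is the local intersection number of two curves through a Du Val point of type $D$ or $E$, and all entries of the inverse Cartan matrix of such a point are at least $1/2$. Thus $\ell\deg\eta\geq\ell/(2\ell_Q)\geq1/2$, which is impossible.

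So all these characters are trivial, and $\ell B$ is Cartier. Then $\ell B^2$ is an integer in $[0,1/3]$, hence $B^2=0$. It follows that $\ell B\cdot(\ell B-K_Z)=1$. By Riemann--Roch this number is even, a contradiction.
\end{proof}

\begin{thm}\label{four}
Suppose that $\ell_P=\ell$, $d=1$, $G$ is cyclic and $w=4$. Then some element of $R_2$ has an expansion of order exactly $4$.
\end{thm}
\begin{proof}
Diagonalize $G$, and let $\varphi$ be the coefficient of $u_1u_2$. It has weight $1$ and mass $1$, and $I_\varphi=(u_1^2,u_2^2)$. If $\varphi$ is nonzero on an element of $R_1$ vanishing at $P$, we take the square of that element. This always happens when $\ell=1$. Indeed, the pencil $|A|$ then has a member through $P$, which is an integral curve of arithmetic genus $1$; we do not need this case below, and it can also be checked on the equation of degree $6$ in \cite{HW}. Let $\ell\geq2$, so that all elements of $R_1$ vanish at $P$, and suppose that $\varphi$ vanishes on $R_1$.

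The bundle $\EE$ of Lemma \ref{bundle} is semistable, since $1\leq\delta<Nd/2=1$ is impossible. As $\EE(-A)$ has $c_1=0$ and $c_2=0$, it is nef. Let $W\to Z$ be obtained by blowing up the origin in the chart and dividing by $G$. Let $F\subset W$ be the exceptional curve, and put $H=-(K_W+F)$. On the blown-up orbifold, with exceptional divisor $\widehat F$, the divisor $H$ becomes $A-2\widehat F$. This is a quotient of the pullback of $\EE(-A)$, so $H$ is nef. Moreover $H^2=1/\ell-4/|G|=0$.

Let $m$ be the order of the image of $G$ in $PGL_2(\CC)$. We have $m\geq2$, since $\Gamma$ is not scalar. In a suitable coordinate $y$ on $F\cong\PP^1$ the different is $\Delta_F=(1-1/m)([0]+[\infty])$. Thus $H\cdot F=2/m>0$.

Since $-1\in G$, the pullback of $K_Z$ is $K_W+\beta F$ with $0\leq\beta<1$. By the base point free theorem, $H$ defines a fibration $\psi\colon W\to\PP^1$. A general fibre $\Phi$ has $K_W\cdot\Phi=-F\cdot\Phi<0$. So $\Phi$ is rational, and $\psi_F=\psi|_F$ has degree $2$. Let $\iota$ be the covering involution of $F$.

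As $K_W+F$ is trivial on the generic fibre and numerically trivial over $\PP^1$, there is a rational $2$-form $\Omega$ with $\operatorname{div}\Omega+F=\psi^*D$ for a $\mathbb Q$-divisor $D$. Its residue $\rho$ on $F$ satisfies $\operatorname{div}\rho+\Delta_F=\psi_F^*D$. The residue theorem on the fibres gives $\iota^*\rho=-\rho$. Hence $\iota$ preserves $\Delta_F$, and so it preserves $(dy/y)^2$. We can therefore write $(dy/y)^2=\psi_F^*(h)\rho^2$ with $h\in\CC(\PP^1)$. For $D'=2D+\operatorname{div}h$ we get
$$\operatorname{div}(\psi^*(h)\Omega^2)+2F=\psi^*D',\qquad\psi_F^*D'=-\tfrac2m([0]+[\infty]).$$
So $D'\leq0$, and the inverse of $\psi^*(h)\Omega^2$ is a section of $2H$ which does not vanish along $F$. This is the required element of $R_2$.
\end{proof}

\section{Higher codimension cases}\label{sechigh}
\begin{thm}\label{high}
If $c\geq2$, then $R$ is generated in degrees smaller than $\ell+j_0$.
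\end{thm}

We argue by contradiction. By Theorem \ref{cone}, we may assume throughout this section that there are an element $x\in R_n$ and a valuation $v$ of kind (I) or (II) such that
\begin{equation}\label{assume}
n=\ell+i,\qquad i\geq j_0,\qquad v(x)<2e,\quad\text{where }e=v(\mm).
\end{equation}

\begin{lem}\label{full}
The valuation $v$ is of kind {\rm(II)}, and $\ell_P=\ell$.
\end{lem}
\begin{proof}
In case (I), Lemma \ref{curve} gives $2e\leq\ell+1\leq v(x)$, contrary to \eqref{assume}.

In case (II), suppose that $m=\ell/\ell_P\geq2$. Put $k=\lfloor m/2\rfloor$ and $j=k\ell_P\leq\ell/2$. Since $w\ell_P=|G|\geq3$, the constant term has mass $m/w\leq3k/w\leq j$. If the mass is smaller than $j$, Theorem \ref{reider} gives $e\leq sj$, so $v(x)\geq sn>2e$. Otherwise $m=|G|=3$, so that $\ell=9$ and $s=1/3$. Theorem \ref{reider} in degree $6$ then gives $e\leq2$, while the integer $v(x)$ is at least $10/3$. Both possibilities contradict \eqref{assume}.
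\end{proof}

For a nonzero form $h\in T$ of weight $j\in\ZZ$ we write
$$v_j(h)=sj+\nu(h)\in\ZZ.$$

\begin{defi}
The form $h$ is \emph{good in degree $j$} if $v_j(h)\geq e$.
\end{defi}

The value of $\nu$ on a series is the least of its values on the monomials which occur. So Theorems \ref{reider} and \ref{adapted} give the following criteria for a form of weight $j\geq1$ to be good in degree $j$.
\begin{itemize}
\item[(G1)] It has degree $2k$, and $(k+1)^2/w<j+1-1/d$.
\item[(G2)] $G$ is diagonal, the form is $u_1^au_2^b$, and $(a+1)(b+1)/w<j+1-1/d$.
\item[(G3)] It is one of the generators of Theorem \ref{adapted}, and $j\geq j_0$.
\end{itemize}
For (G1), note that $R_j$ maps onto the forms of degree $2k$ and weight $j$. From now on ``generator'' refers to the system of Theorem \ref{adapted}.

Put $\sigma=s\ell$. By (G1) the constant $1$ is good in degree $\ell$, that is, $e\leq\sigma$. Let $g$ be a nonzero form of weight $i$ with $\nu(g)$ minimal, and put $b=v_i(g)\geq1$. Then $b+\sigma=v_n(g)\leq v(x)$, and so
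\begin{equation}\label{basic}
v_n(g)=b+\sigma\leq2e-1,\qquad 1\leq b<e\leq\sigma\leq2e-2.
\end{equation}
In particular $i<\ell$, as $si\leq b<\sigma$.

We may choose $g$ from any set of forms which spans the part of $T$ of weight $i$, for instance among the monomials in the generators. By (G3), $g$ is not itself a generator. By minimality, it has no nonconstant factor of weight $0$. Finally, since $s<1$ and $v_n(g)$ is an integer, \eqref{basic} gives the following rule.
\begin{itemize}
\item[($*$)] The form $g$ is not divisible by a product of two forms which are good in degrees $j_1$ and $j_2$ with $j_1+j_2\leq n+1$.
\end{itemize}

\begin{lem}\label{three}
We have $e\geq3$.
\end{lem}
\begin{proof}
Otherwise \eqref{basic} gives $e=\sigma=2$ and $b=1$. The parity of $v_j(h)$ then depends only on $h$, and it is additive in products. Write $g$ as a monomial in the generators. One of its factors $h$ has odd value, so $v_j(h)=1$ for some $j\in\ZZ$. As $\nu(h)\leq\nu(g)$ and $v_i(g)=1$, we have $j\geq i\geq j_0$. This contradicts (G3).
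\end{proof}

\begin{lem}\label{noncyclic}
The group $G$ is cyclic.
\end{lem}
\begin{proof}
We may assume that $q_1\geq q_2$. All linear forms, except possibly the multiples of $u_1$, have $\nu=q_2$.

In case (D), let $l_1l_2$ be the equation of the invariant pair of lines. The form $(l_1l_2)^2$ has weight $2$, and it is good in degree $2$ by (G1). So $e\leq2s+2(q_1+q_2)=2$, contrary to Lemma \ref{three}.

In cases (E) and (T), put $r=2$, $3$ or $5$ according as the image of $G$ is tetrahedral, octahedral or icosahedral. The lowest invariant of the corresponding binary polyhedral group is a product of $2r+2$ distinct linear forms. It has weight $r+1$, and it is good in degree $r+1$ by (G1). With $\theta=s+2q_2\leq1$ we obtain
\begin{equation}\label{theta}
e\leq(r+1)s+q_1+(2r+1)q_2=1+r\theta.
\end{equation}
Let $2k$ be the degree of $g$.

\smallskip
\textbf{Case (T).} By \eqref{theta} we have $e=3$ and $q_1=q_2$. Hence $b=si+(1-s)k\leq2$ and $s=\sigma/\ell\leq4/9$. Also $k\geq2$ and $k\equiv i\pmod m$. If $i=1$, then $k\geq4$ and $b\geq4-3s>2$. So $i=k=2$. But a quartic of weight $2$ would be invariant under the binary tetrahedral group, and there is no such quartic.

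\smallskip
\textbf{Case (E).} Here an invariant of degree $2j$ has weight $j$, so $k\equiv n\pmod\ell$. By (G3), a generator of degree $2j$ is good in degree $j$. As $g$ is a product of at least two generators, $v_k(g)\geq2e$. Hence $k>n$, and so $k\geq n+\ell$. This gives
$$v_n(g)+\sigma\geq s(n+\ell)+2q_2k\geq\theta(2\ell+1).$$
By \eqref{basic} the left side is at most $4e-3$. Using \eqref{theta} and $e\geq3$, we find
$$2\ell+1\leq r\,\frac{4e-3}{e-1}\leq\frac{9r}{2}.$$
Only $(r,\ell)=(5,7)$ and $(r,\ell)=(3,5)$ remain. In both cases the generators $X_1,X_2,X_3$ are unique up to scalars.

Let $(r,\ell)=(5,7)$, so that $8\leq n\leq13$. By (G3) and (G1), the forms
$$X_1,\ X_2,\ X_3,\ X_1^2,\ X_1^3\quad\text{are good in degrees}\quad6,\ 3,\ 8,\ 5,\ 4.$$
Using the relation $X_3^2=X_2^3+X_1^5$, we take for $g$ a monomial not containing $X_3^2$. By ($*$) it contains neither $X_2^2$ nor $X_1X_2$. It contains neither $X_1X_3$ nor $X_1^7$, which have weight $0$. So either $g=X_2X_3$ and $n=11$, or $g=X_1^a$ with $2\leq a\leq6$ and $n=14-a$. Both contradict ($*$).

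Let $(r,\ell)=(3,5)$, so that $6\leq n\leq9$. The weights of $X_1,X_2,X_3$ are $4,1,4$. The forms $X_1$ and $X_3$ are good in degree $4$, and $X_1^2$ is good in degree $3$. Using the relation $X_3^2=X_2(X_2^2+X_1^3)$, we take for $g$ a monomial not containing $X_2^3$. It is divisible by neither $X_1X_2$ nor $X_2X_3$, which have weight $0$. By the relation, it is then divisible by neither $X_1X_3^2$ nor $X_3^3$. Rule ($*$) excludes the factors $X_1^3$ and $X_1^2X_3$. It also excludes $g=X_1^2$, $X_1X_3$ and $X_3^2$, for which $n=8$. So $g=X_2^2$ and $i=2$, whence $d\geq2$. But then $X_2$ is good in degree $1$ by (G1), as $49/48<3/2$. This contradicts ($*$).
\end{proof}

We can now assume that $G$ is diagonal in the coordinates $u_1,u_2$. This is automatic if $\gamma$ is not scalar, and otherwise $\nu$ does not depend on the coordinates. Put
$$z=u_1u_2,\qquad U_1=u_1^w,\qquad U_2=u_2^w.$$
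The form $z$ has weight $1$, and $v_1(z)=1$. Since $G$ acts freely outside the origin, the weights $\alpha_1,\alpha_2$ of $U_1,U_2$ are prime to $\ell$. We take them in $[1,\ell-1]$. From $U_1U_2=z^w$ we get
\begin{equation}\label{sum}
\begin{gathered}
\alpha_1+\alpha_2\equiv w\pmod\ell,\\
v_{\alpha_1}(U_1)+v_{\alpha_2}(U_2)=w+s(\alpha_1+\alpha_2-w).
\end{gathered}
\end{equation}
If $w\geq2$, then by (G2) a power $U_1^k$ or $U_2^k$ of weight $j$ is good in degree $j$ whenever $j>k$.

\begin{lem}\label{edge}
Suppose that $w\geq2$ and $\alpha_1\neq1$. If $0\leq k<\ell<n'$ and $U_1^k$ has weight $n'$, then $v_{n'}(U_1^k)\geq2e$.
\end{lem}
\begin{proof}
The function $(\kappa,j)\mapsto sj+\kappa\nu(U_1)$ is linear on the lattice
$$\Lambda=\{(\kappa,j)\in\ZZ^2: j\equiv\kappa\alpha_1\pmod\ell\},$$
which has index $\ell$ in $\ZZ^2$. Let $h_0=(0,\ell),h_1,\dots,h_m=(\ell',\ell')$ be the Hilbert basis of the cone $0\leq\kappa\leq j$, ordered by slope. Consecutive elements form a basis of $\Lambda$. All the $h_\mu$ lie in the triangle with vertices $0$, $(0,\ell)$, $(\ell,\ell)$. Those with $\mu<m$ have $j>\kappa$, so their value is at least $e$.

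Write $(k,n')=ah_\mu+a'h_{\mu+1}$ with integers $a\geq1$ and $a'\geq0$. Since $n'>\ell$, we have $a+a'\geq2$. So we are done, unless $\mu=m-1$ and $a=1$. In that case $h_{m-1}=(\kappa,\kappa+p)$, where $p=n'-k\geq2$. We have $p\ell'=\ell$ by computing the determinant, $\kappa<\ell'$ because $h_{m-1}$ is indecomposable, and $\ell'\geq2$ because $\alpha_1\neq1$. Therefore $2\kappa\leq k$, and
$$2(\kappa+p)\leq2(\ell'+p)-2\leq\ell+2\leq n'+1.$$
It follows that the integer $v_{n'}(U_1^k)$ is at least $2v_{\kappa+p}(U_1^\kappa)-s>2e-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
It remains to reach a contradiction for cyclic $G$. We take for $g$ a monomial in $u_1,u_2$. The form $z$ is not good in degree $1$, so (G2) gives $4/w\geq2-1/d$. Thus $w\leq2$, or $d=1$ and $w\leq4$. Whenever $d=1$, we have $3\leq i<\ell$ with $\ell$ odd, so $\ell\geq5$.

\smallskip
\textbf{The case $w=4$.} If $\alpha_1=\alpha_2=2$, then $U_1$ and $U_2$ are good in degree $2$, and \eqref{sum} gives $e\leq2$. Otherwise $z^2$ spans the quartics of weight $2$, and Theorem \ref{four} gives $e\leq v_2(z^2)=2$. Both contradict Lemma \ref{three}.

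\smallskip
\textbf{The case $w=1$.} Here $\alpha_1+\alpha_2=\ell+1$, so $\alpha_1,\alpha_2\geq2$. The sum in \eqref{sum} is $\sigma+1<2e$. So we may assume that $u_1$ is not good in degree $\alpha_1$. By (G2) this forces $\alpha_1=2$ and $d=1$. Then $\alpha_2=\ell-1$ and $i\geq3$.

The form $u_1^2$ is good in degree $4$, and $1$ is good in degree $\ell$. So $u_1^2\nmid g$ by ($*$). The monomials $u_1$, $u_1u_2$, $u_1u_2^2$ have weights $2$, $1$, $0$. Hence $g=u_2^{\ell-i}$. By (G2), $u_2^k$ is good in degree $\ell-k$ for $0\leq k\leq(\ell-3)/2$. Since $\ell-i\leq\ell-3$, the form $g$ is a product of two such powers, and their degrees add up to $n$. This contradicts ($*$).

\smallskip
For $w\in\{2,3\}$ the sum $\alpha_1+\alpha_2$ is $w+\ell$ or $w$.

\smallskip
\textbf{The case $w\in\{2,3\}$ and $\alpha_1+\alpha_2=w+\ell$.} Here $\alpha_1,\alpha_2\geq3$, so $U_1,U_2$ are good in degrees $\alpha_1,\alpha_2$. By \eqref{sum} we have $2e\leq w+\sigma$, and \eqref{basic} gives $b\leq w-1$. By symmetry we may write $g=z^aU_1^k$, where $0\leq k<\ell$.

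If $a<i$, then $v_n(g)=a+v_{n-a}(U_1^k)\geq2e$ by Lemma \ref{edge}. So $a\geq i$. Then
$$b=si+(1-s)a+k\nu(U_1)\geq i,$$
with equality only for $g=z^i$. For $w=3$ this is impossible, as $i\geq3$. For $w=2$ we get $i=1$ and $g=z$. But $z$ spans the quadrics of weight $1$, so up to a scalar it is a generator. This has been excluded.

\smallskip
\textbf{The case $w=3$ and $\alpha_1+\alpha_2=3$.} We may assume that $\alpha_2=2$. Then $U_2$ is good in degree $2$, and \eqref{sum} gives $e\leq2$, a contradiction.

\smallskip
\textbf{The case $w=2$ and $\alpha_1=\alpha_2=1$.} Now $G=\mu_{2\ell}$ is scalar. A form of degree $2k$ has weight $k$ and $\nu=k(1-s)$. So $e>b\geq i\geq j_0$, and the expansions of all elements of $R_{j_0}$ have zero component in degree $2j_0$. Thus, for every choice of linear coordinates, the coefficient of $u_1^{2j_0}$ vanishes on $R_{j_0}$. Its mass is $j_0+1/2$. For $d\geq3$ this contradicts Theorem \ref{reider}.

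For $d\leq2$ we have $(d,N,M)=(2,3,5/2)$ or $(1,4,7/2)$. In both cases $N^2d>4M$, and \eqref{ineq} forces $\delta=1$. So there is a curve $B$ with $\ell A\cdot B=1$ whose equation at $P$ lies in $(u_1^{2j_0+1},u_2)$. Let $\mu\geq1$ be the order of this equation, and let $B'$ be the strict transform of $B$ on the minimal resolution $Y$ of $Z$. The exceptional curve over $P$ has discrepancy $-1+1/\ell$, and its intersection number with $B'$ is $\mu$. By Lemma \ref{curve} and Riemann--Roch,
$$1\geq\chi(\OO_Y(B'))=p_a(B')-K_Y\cdot B'\geq1/\ell+\mu(1-1/\ell).$$
Hence $\mu=1$, and in the chart $B$ is smooth with tangent line $u_2=0$. Varying this line, we obtain uncountably many curves $B$. The class group of the rational surface $Z$ is countable, so two of them are linearly equivalent. This contradicts Lemma \ref{curve}.
\end{proof}

Theorems \ref{cone}, \ref{hyp} and \ref{high}, with Lemma \ref{curve}, prove all assertions of Theorem \ref{main} except sharpness.

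\section{Examples and applications}\label{app}
The first three examples show that the bounds are attained.

\begin{ex}
For odd $\ell$, consider the surface
$$t^2=z^2(y^2-x^4)+y^{\ell+2}+2x^{2\ell+4}$$
in $\PP(1,2,\ell,\ell+2)$ with coordinates $x,y,z,t$. Its affine cone is singular only along the $z$-axis, with transversal type $A_3$, and $\CC^*$ acts freely on the complement of this axis. So the cone is normal, $K_Z=\OO(-1)$, and the coordinate ring is $R$. The only singular point of $Z$ is the quotient of an $A_3$ point by $\mu_\ell$, and it has index $\ell$. Thus $Z$ is a log del Pezzo surface with $K_Z^2=1/\ell$, and it attains both bounds in a).
\end{ex}

\begin{ex}
For any $\ell$, the same argument applies to the surface
$$t^2=z^2xy+x^{2\ell+2}+y^{2\ell+2}$$
in $\PP(1,1,\ell,\ell+1)$, with $A_1$ in place of $A_3$. It has index $\ell$ and $K_Z^2=2/\ell$, and it attains both bounds in b). Hypersurfaces with these weights appear in \cite{CP}.
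\end{ex}

\begin{ex}
Let $Z$ be the quotient of $\PP^1\times\PP^1$ by $\mu_{2\ell}$, acting by $(x,y)\mapsto(\zeta x,\zeta y)$. It has index $\ell$, and $d=4$. The space $R_n$ has a basis indexed by the monomials $x^ay^b$ with $|a|,|b|\leq n$ and $2\ell\mid a+b$. Hence the anticanonical model is
$$\{x_0x_2=x_1^2,\ y_0y_1=x_1^{2\ell}\}\subset\PP(1,1,1,\ell,\ell).$$
It attains both bounds in c).
\end{ex}

\begin{ex}\label{index2}
Let $\ell=2$ and $k=K_Z^2\geq3$. By \cite{AN}, $Z$ has exactly one point $P$ of index $2$. Restriction to $C$ gives $\dim R_1=k+1$ and $\dim R_2=3k+1$. As $R$ is not generated in degree $1$, we have $c\geq2$.

Every valuation of kind (II) has $s=1/2$, and by Theorem \ref{reider} some element of $R_2$ does not vanish at $P$. So $v(\mm)=1$ for all $v$ of kind (I) or (II). By Theorem \ref{cone}, the elements of $R_2$ vanishing at $P$ lie in $\mm^2$. Thus the anticanonical model lies in $\PP(1^{k+1},2)$. It passes through the last coordinate point, so no equation contains the square of the last variable. Since the quadratic parts are nonzero, the minimal equations have degrees $2$ and $3$, as in \cite{KK}. From $\dim R_2$ and Theorem \ref{cone} we find that there are exactly $\binom{k-1}{2}$ of degree $2$ and $k-2$ of degree $3$.
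\end{ex}

\begin{ex}
Every complex surface of index $3$ in the list of \cite{FY} with $K_Z^2\geq1$ embeds in a weighted projective space with weights at most $3$, where its ideal is generated in degrees at most $6$. For $K_Z^2=2/3$ the optimal bounds are $4$ and $8$, and for $K_Z^2=1/3$ they are $5$ and $10$.
\end{ex}

\end{document}
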